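\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\abs}[1]{\left|#1\right|}
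\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Compactness and bounded intrinsic geometry]{A short proof of Zimmer's compactness theorem for the $\bar{\partial}$-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded domain with bounded intrinsic geometry, Zimmer characterized compactness of the $\dbar$-Neumann operator on $(0,q)$-forms by the growth of the Bergman metric and, for $\Cc^0$ boundaries, by the absence of $q$-dimensional analytic varieties in the boundary. We give a short proof of the full theorem from the Hessian comparison theorem, interior elliptic estimates, and the $L^2$ existence theorem for $\dbar$. The proof does not use the Ricci flow, the pluricomplex Green function, the Kobayashi metric, or the curvature of the Bergman metric.
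\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Zimmer~\cite{Zim21}. It carries the Fu--Straube criterion~\cite{FS98} for compactness of the $\dbar$-Neumann operator over from convex domains to the following biholomorphically invariant class.

\begin{definition}[{\cite{Zim21}}]\label{defn:BIG}
We say that a domain $\Omega\subset\Cb^d$ has \emph{bounded intrinsic geometry} when it carries a complete K\"ahler metric $g$ with two properties:
\begin{enumerate}[label=(b.\arabic*)]
\item\label{b1} the sectional curvature of $g$ is bounded and its injectivity radius is positive,
\item\label{b2} for some real $\Cc^2$ function $\lambda$ on $\Omega$ and some $C>1$, the Levi form satisfies $C^{-1}g\leq\Lc(\lambda)\leq Cg$, and $\norm{\partial\lambda}_g\leq C$.
\end{enumerate}
\end{definition}

Bounded convex domains, strongly pseudoconvex domains, and pseudoconvex domains of finite type in $\Cb^2$ are examples, see~\cite[Section 2]{Zim21}.

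\subsection{The compactness theorem}
Let $N_q$ be the $\dbar$-Neumann operator, that is, the inverse of $\dbar\dbar^*+\dbar^*\dbar$ on $L^2_{(0,q)}(\Omega)$. Let $g_\Omega$ be the Bergman metric. We identify a non-negative Hermitian form $h$ on $\Cb^d$ with its matrix and list its eigenvalues as $\sigma_1(h)\geq\dots\geq\sigma_d(h)$. Our aim is a simpler proof of the next result.

\begin{theorem}[{Zimmer~\cite[Theorem 1.5]{Zim21}; see Theorem~\ref{thm:main}}]\label{thm:intro}
Let $\Omega\subset\Cb^d$ be a bounded domain with bounded intrinsic geometry and let $1\leq q\leq d$. Then $\Omega$ is pseudoconvex, and $N_q$ is compact if and only if
\begin{align*}
\lim_{z\to\partial\Omega}\sigma_{d-q+1}(g_{\Omega,z})=\infty.
\end{align*}
When $\partial\Omega$ is $\Cc^0$, this happens if and only if there is no $q$-dimensional analytic variety in $\partial\Omega$.
\end{theorem}

\begin{remark}
The terminology is that of~\cite{Zim21}. The boundary is $\Cc^0$ if near each of its points it is, in suitable linear coordinates, the graph of a continuous function. A $q$-dimensional analytic variety in $\partial\Omega$ is a holomorphic map $\Db^q\to\partial\Omega$ whose derivative at $0$ has rank $q$.
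\end{remark}

Some hypothesis beyond pseudoconvexity is needed. Wang--Yuan--Zhang~\cite{WYZ26} recently constructed a smoothly bounded pseudoconvex domain in $\Cb^3$ with an analytic disc in its boundary and $N_1$ compact.

\subsection{Comparison with earlier proofs}
The proof in~\cite[Sections 5--11]{Zim21} smooths $g$ by Shi's Ricci flow~\cite{Shi89} and then takes holomorphic charts from a theorem of Wu--Yau~\cite{WY20}. It estimates the pluricomplex Green function and the Kobayashi metric, and obtains pseudoconvexity through tautness. It then proves an extension theorem and local estimates for the Bergman kernel, and shows that $g_\Omega$ satisfies Definition~\ref{defn:BIG}. Sufficiency for compactness is quoted from McNeal~\cite{McN02}. The later paper~\cite{Zim25} extends the necessary condition to a larger class of domains by the same methods. We know of no other proof.

Like Zimmer, we work in charts of uniform size. Four changes shorten the argument.
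\begin{enumerate}[label=(\alph*)]
\item After $g$ is multiplied by a large constant, the distances to $2d$ far away points form an almost holomorphic chart with small Hessian. One $\dbar$-correction makes it holomorphic. No derivative of the curvature appears, so $g$ need not be smoothed.
\item The bounded plurisubharmonic weight $\arctan(\lambda-\lambda(\zeta))$ lets us extend $1$-jets from a chart to $\Omega$ before pseudoconvexity is known. This single step gives the comparison of $g_\Omega$ with $g$, pseudoconvexity, and the functions which witness non-compactness.
\item Non-compactness follows by passing to the limit in one distributional identity, with no off-diagonal estimates for the Bergman kernel.
\item Varieties in the boundary are excluded by integrating the Laplacian of $\lambda$ by parts. This replaces the estimates for the Green function and the Kobayashi metric.
\end{enumerate}
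No result of~\cite{Zim21} is used, and we include a proof of McNeal's criterion. The other geometric theorems of~\cite{Zim21} are not needed and are not reproved.

\subsection{Sources of the arguments}
The individual techniques are known. Correcting almost holomorphic coordinates by $L^2$ methods goes back to Siu--Yau~\cite{SY77}, Greene--Wu~\cite{GW79}, and Tian--Yau~\cite{TY90}. Wu--Yau~\cite{WY20} start from normal coordinates and a singular weight, and control the correction by the interior estimates that we use. Coordinates built from distance functions are classical, see Jost--Karcher~\cite{JK82}. Prescribing jets with a logarithmic weight is standard~\cite{Hor65,GW79}, and Theorem~\ref{thm:jets} is essentially the first order case of~\cite[Theorem 8.1]{Zim21}. The test forms for non-compactness follow Catlin~\cite{Cat83}, Fu--Straube~\cite{FS98}, and Zimmer, who also produced boundary varieties as limits of charts. Lemma~\ref{lem:DF} is an estimate of Donnelly--Fefferman type~\cite{DF83}, proved by the method of Berndtsson--Charpentier~\cite{BC00}. Proposition~\ref{prop:45} is a version of the known fact that analytic discs obstruct McNeal's condition, see~\cite{Str06}.

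\section{Preliminaries}

\subsection{Notations}
The unit ball of $\Cb^d$ is $\Bb$ and Lebesgue measure is $dz$. We write $\abs{\cdot}$ for pointwise Euclidean norms and $\norm{\cdot}_D$ for the $L^2$ norm on $D$. The relation $a\lesssim b$ means $a\leq Cb$ for a constant $C$ independent of the points, vectors, and functions being varied, and $a\asymp b$ means $a\lesssim b\lesssim a$. We abbreviate the $q$-th smallest eigenvalue by
\begin{align}\label{eq:minmax}
\mu_q(h):=\sigma_{d-q+1}(h)=\min_{\dim_{\Cb}V=q}\ \max_{X\in V,\,\abs{X}=1}h(X,X).
\end{align}

The Levi form is $\Lc(f)(X,X)=\sum f_{z_j\bar z_k}X_j\bar X_k$. For a K\"ahler metric $g$ on a domain, parallel transport is complex linear, holomorphic functions are harmonic, the volume form is $dV_g=\det(g)\,dz$, and
\begin{align}\label{eq:kahler}
\begin{split}
4\Lc(f)(X,X)&=\nabla^2f(X,X)+\nabla^2f(iX,iX),\\
\Ric(X,X)&=-2\Lc(\log\det g)(X,X).
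\end{split}
\end{align}

\subsection{Functions with self bounded gradient}
A domain $\Omega$ satisfies McNeal's \emph{condition $(\wt P_q)$}, in the form used in~\cite{Zim21}, if for every $M>0$ there is a $\Cc^2$ plurisubharmonic function $\lambda_M$ on $\Omega$ with $\abs{\partial\lambda_M(X)}^2\leq\Lc(\lambda_M)(X,X)$ everywhere and $\mu_q(\Lc(\lambda_M))\geq M$ off a compact set.

Call a function $\psi$ \emph{normalized} if it is smooth, strictly plurisubharmonic, and
\begin{align}\label{eq:normalized}
\abs{\partial\psi(X)}^2\leq\tfrac12\Lc(\psi)(X,X)\quad\text{for all }X\in\Cb^d.
\end{align}

\begin{observation}\label{obs:normalize}
If $\psi_0$ is $\Cc^2$, strictly plurisubharmonic, and $\abs{\partial\psi_0(X)}^2\leq C\Lc(\psi_0)(X,X)$, then some normalized $\psi$ satisfies $\frac{1}{32C}\Lc(\psi_0)\leq\Lc(\psi)\leq\frac1{8C}\Lc(\psi_0)$.
\end{observation}

\begin{proof}
A partition of unity and convolution give a smooth $\psi_1$ with $\frac12\Lc(\psi_0)\leq\Lc(\psi_1)\leq2\Lc(\psi_0)$ and $\abs{\partial\psi_1(X)}^2\leq4C\Lc(\psi_0)(X,X)$. Take $\psi=\psi_1/(16C)$.
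\end{proof}

\subsection{Solutions to $\dbar$}
Let $\phi$ be smooth and strictly plurisubharmonic, and let $p\geq1$. At a given point choose unitary coordinates in which $\Lc(\phi)$ is diagonal, with entries $a_1,\dots,a_d$. For a $(0,p)$-form $\alpha=\sum_I\alpha_I\,d\bar z^I$, summed over increasing multi-indices, set
\begin{align*}
\abs{\alpha}_\phi^2=\sum_I\frac{\abs{\alpha_I}^2}{a_I},\qquad a_I=\sum_{j\in I}a_j.
\end{align*}
For $p=1$ this is the norm dual to $\Lc(\phi)$. The following is the theorem of H\"ormander~\cite{Hor65} in the form given by Demailly~\cite[Th\'eor\`eme 4.1]{Dem82}, see also~\cite[Chapter VIII, Theorems 5.2 and 6.1]{Dem12}.

\begin{theorem}\label{thm:L2}
Let $D\subset\Cb^d$ be a domain which carries a complete K\"ahler metric, for instance a pseudoconvex domain. Let $\phi$ be smooth and strictly plurisubharmonic on $D$. If $\alpha\in L^2_{(0,p)}(D,e^{-\phi})$ is $\dbar$-closed, then $\dbar u=\alpha$ has a solution with
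\begin{align*}
\int_D\abs{u}^2e^{-\phi}dz\leq\int_D\abs{\alpha}_\phi^2e^{-\phi}dz,
\end{align*}
provided the last integral is finite.
\end{theorem}

On a bounded pseudoconvex domain, the bounded operator $S_p=\dbar^*N_p$ sends a $\dbar$-closed $(0,p)$-form $\alpha$ to the solution of $\dbar u=\alpha$ of least norm, and it vanishes on $(\ker\dbar)^\perp$. With $S_{d+1}=0$ one has the standard identity (see~\cite{FS01})
\begin{align}\label{eq:range}
N_q=S_q^*S_q+S_{q+1}S_{q+1}^*.
\end{align}

\subsection{Two classical estimates}
Suppose a complete Riemannian manifold has $\abs{\sec}\leq\epsilon^2$ and injectivity radius at least $2/\epsilon$, and let $r$ be the distance to a point. By the Hessian comparison theorem~\cite[Theorem A]{GW79}, on $\{0<r<2/\epsilon\}$ the eigenvalues of $\nabla^2r$ are $0$ in the radial direction and otherwise lie between $\epsilon\cot(\epsilon r)$ and $\epsilon\coth(\epsilon r)$. So, in operator norm,
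\begin{align}\label{eq:hessian}
\norm{\nabla^2r}\leq3\epsilon\quad\text{where}\quad\tfrac12\leq\epsilon r\leq\tfrac32.
\end{align}

Next let $L=\sum a_{kl}\partial_k\partial_l+\sum b_k\partial_k$ have smooth real coefficients on $3\Bb\subset\Rb^{2d}$. Suppose that $(a_{kl})$ is symmetric with eigenvalues at least $\frac12$, and that the $a_{kl}$, their first derivatives, and the $b_k$ are bounded by $2$. Then for smooth $u$, by~\cite[Theorems 8.17 and 8.32]{GT01},
\begin{align}\label{eq:interior}
\norm{u}_{\Cc^1(2\overline{\Bb})}\leq C_d\Big(\norm{u}_{3\Bb}+\sup_{3\Bb}\abs{Lu}\Big).
\end{align}

\section{Local charts from distance functions}

In this section we make our only use of Property~\ref{b1}.

\begin{theorem}\label{thm:charts}
Let $g$ be a complete K\"ahler metric with Property~\ref{b1} on a domain $\Omega\subset\Cb^d$. There are $A>1$ and holomorphic embeddings $\Phi_\zeta:\Bb\to\Omega$, one for each $\zeta\in\Omega$, such that $\Phi_\zeta(0)=\zeta$ and
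\begin{align*}
A^{-2}g_{\Euc}\leq\Phi_\zeta^*g\leq A^2g_{\Euc}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\epsilon\in(0,1/16)$ be small in terms of $d$. The constants in $O(\cdot)$ below depend only on $d$. Multiplying $g$ by a large constant affects only $A$, so we may assume that $\abs{\sec}\leq\epsilon^2$ and that the injectivity radius is at least $2/\epsilon$. Fix $\zeta$ and let $B(s)$ be the $g$-ball of radius $s$ about $\zeta$.

\medskip
\noindent\emph{Step 1: an almost holomorphic chart.}
Choose a $g_\zeta$-unitary basis $e_1,\dots,e_d$ and put $e_{d+j}=ie_j$. On $B(8)$ define
\begin{align*}
x_k=\dist_g\big(\exp_\zeta(-e_k/\epsilon),\,\cdot\,\big)-1/\epsilon\quad(1\leq k\leq2d),\qquad y=(x_j+ix_{d+j})_{j=1}^d.
\end{align*}
Then $y(\zeta)=0$ and $\nabla x_k(\zeta)=e_k$, so $dy_\zeta$ is a complex linear isometry onto Euclidean $\Cb^d$. By~\eqref{eq:hessian} we have $\nabla^2y=O(\epsilon)$. Parallel transport along geodesics from $\zeta$ now shows that, at every point of $B(8)$, the differential $dy$ is within $O(\epsilon)$ of a complex linear isometry. In particular $\dbar y=O(\epsilon)$ with respect to $g$.

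A unit speed minimizing geodesic $\gamma$ between points $a,b\in B(4)$ stays in $B(8)$. It satisfies $\abs{(y\circ\gamma)'}=1+O(\epsilon)$ and $(y\circ\gamma)''=O(\epsilon)$, so
\begin{align*}
\abs{y(a)-y(b)}=(1+O(\epsilon))\dist_g(a,b).
\end{align*}
Thus $y$ is an injective local diffeomorphism on $B(4)$, and $V=\{z\in B(4):\abs{y(z)}<3\}$ is relatively compact in $B(4)$. So $y(V)$ is open and closed in $3\Bb$, and $y:V\to3\Bb$ is a diffeomorphism.

\medskip
\noindent\emph{Step 2: the correction.}
Since $\nabla^2\abs{y}^2=2\sum dx_k^2+2\sum x_k\nabla^2x_k$, Equation~\eqref{eq:kahler} gives $\Lc(\abs{y}^2)\geq(1-O(\epsilon))g$ on $V$. Hence $-\log(9-\abs y^2)$ is a plurisubharmonic exhaustion and $V$ is pseudoconvex. Since $\Ric=O(\epsilon^2)$, the weight
\begin{align*}
\phi=\abs{y}^2-\log\det g
\end{align*}
satisfies $\Lc(\phi)\geq g/2$. Also $e^{-\phi}dz=e^{-\abs y^2}dV_g$. Applying Theorem~\ref{thm:L2} to each $\dbar y_j$, we get $u:V\to\Cb^d$ such that $y-u$ is holomorphic and $\int_V\abs u^2dV_g=O(\epsilon^2)$.

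Holomorphic functions are harmonic, so $\Delta_gu=\Delta_gy=O(\epsilon)$. In the coordinates $x_1,\dots,x_{2d}$,
\begin{align*}
\Delta_g=\sum_{k,l}\ip{\nabla x_k,\nabla x_l}_g\partial_k\partial_l+\sum_k(\Delta_gx_k)\partial_k,
\end{align*}
where $\ip{\cdot,\cdot}_g$ is the Riemannian inner product. By Step 1, the leading coefficients are within $O(\epsilon)$ of $\delta_{kl}$ in $\Cc^1$ and the others are $O(\epsilon)$. So~\eqref{eq:interior} gives $\norm{u\circ y^{-1}}_{\Cc^1(2\overline\Bb)}=O(\epsilon)$.

Consider the holomorphic map $w=y-u+u(\zeta)$. For small $\epsilon$, the map $F=w\circ y^{-1}$ fixes $0$ and its derivative is within $\frac12$ of the identity on $2\overline\Bb$. So $F$ is injective there, and $F(2\Bb)\supset\Bb$ by the contraction principle. The map $\Phi_\zeta=y^{-1}\circ F^{-1}|_{\Bb}$ inverts $w$, so it is a holomorphic embedding. The bounds on $dy$ and $dF$ give the bounds on $\Phi_\zeta^*g$.
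\end{proof}

\section{Extending $1$-jets from local charts}

\noindent\textbf{Standing assumption:} From now on $\Omega$ is a bounded domain, $g$ satisfies Definition~\ref{defn:BIG}, and the maps $\Phi_\zeta$ are those of Theorem~\ref{thm:charts}. By Observation~\ref{obs:normalize} we may fix a normalized $\lambda$ with $\Lc(\lambda)\asymp g$. By~\eqref{eq:normalized}, it is Lipschitz with respect to $\dist_g$.

\medskip

The set $U_\zeta=\Phi_\zeta(\Bb)$ lies within $g$-distance $A$ of $\zeta$. Since $g$ is complete,
\begin{align}\label{eq:escape}
U_\zeta\text{ leaves every compact subset of }\Omega\text{ as }\zeta\to\partial\Omega.
\end{align}
For a function $f$ on $\Omega$ define
\begin{align*}
T_\zeta f=(f\circ\Phi_\zeta)\det\Phi_\zeta',\qquad\text{so that}\qquad\norm{T_\zeta f}_{\Bb}=\norm{f}_{U_\zeta}\leq\norm f_\Omega.
\end{align*}

\begin{theorem}\label{thm:jets}
For every $\zeta\in\Omega$ and every complex affine function $P$ on $\Cb^d$, there is a holomorphic function $f$ on $\Omega$ such that $T_\zeta f$ and $P$ have the same value and differential at $0$, and $\norm f_\Omega\lesssim\norm P_{\Bb}$ uniformly in $\zeta$ and $P$.
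\end{theorem}

\begin{proof}
Put $s=\lambda-\lambda(\zeta)$. By~\eqref{eq:normalized} and the inequality $2s\leq1+s^2$,
\begin{align*}
\Lc(\arctan s)(X,X)=\frac{\Lc(\lambda)(X,X)}{1+s^2}-\frac{2s\abs{\partial\lambda(X)}^2}{(1+s^2)^2}\geq\frac{\Lc(\lambda)(X,X)}{2(1+s^2)}.
\end{align*}
So $\arctan s$ is strictly plurisubharmonic on $\Omega$. On $U_\zeta$ we have $\abs s\lesssim1$, and hence $\Lc(\arctan s)\gtrsim g$ there.

Fix a smooth $\chi:\Bb\to[0,1]$ with compact support and $\chi=1$ on $\frac12\Bb$. Write $w=\Phi_\zeta^{-1}$, and extend by zero any expression with a factor $\chi(w)$. For $0\leq t\leq1$ let
\begin{align*}
\phi_t=M\arctan s+(d+1)\chi(w)\log(\abs w^2+t).
\end{align*}
As a function of $w$, the second term is plurisubharmonic on $\frac12\Bb$ and bounded in $\Cc^2$ elsewhere, uniformly in $t$. So we can fix $M$, independent of $\zeta$ and $t$, such that for $t>0$ the smooth function $\phi_t$ is strictly plurisubharmonic on $\Omega$ and $\Lc(\phi_t)\geq w^*g_{\Euc}$ on $U_\zeta$. The $\phi_t$ are non-decreasing in $t$, uniformly bounded above on $\Omega$, and uniformly bounded below off $\Phi_\zeta(\frac12\Bb)$.

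Let $f_0=\chi(w)P(w)\det w'$. The form $\dbar f_0$ vanishes on $\Phi_\zeta(\frac12\Bb)$, and $\abs{\dbar f_0}_{\phi_t}\lesssim\abs{P(w)\det w'}$ on $U_\zeta$. Because $g$ is complete, Theorem~\ref{thm:L2} applies on $\Omega$. For $t>0$ it gives $u_t$ with $\dbar u_t=\dbar f_0$ and
\begin{align*}
\norm{u_t}_\Omega^2\lesssim\int_\Omega\abs{u_t}^2e^{-\phi_t}dz\lesssim\norm P_{\Bb}^2.
\end{align*}
Let $u$ be a weak limit of $u_t$ along a sequence $t\to0$. Then $f=f_0-u$ is holomorphic and $\norm f_\Omega\lesssim\norm P_\Bb$.

For fixed $\tau>0$ we have $e^{-\phi_\tau}\leq e^{-\phi_t}$ when $t\leq\tau$, so $\int\abs u^2e^{-\phi_\tau}dz\lesssim\norm P_\Bb^2$. By monotone convergence this also holds for $\tau=0$. Thus $\abs{T_\zeta u}^2\abs w^{-2d-2}$ is integrable on $\frac12\Bb$. On that ball $T_\zeta u=P-T_\zeta f$ is holomorphic, so it vanishes at $0$ together with its differential.
\end{proof}

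\section{The Bergman metric}

We now read off what we need about $g_\Omega$ and the Bergman kernel $\Bf_\Omega$.

\begin{corollary}\label{cor:bergman}
We have $g_\Omega\asymp g$, and $\Omega$ is pseudoconvex.
\end{corollary}

\begin{proof}
Recall the extremal formulas
\begin{align*}
\Bf_\Omega(\zeta,\zeta)=\sup\abs{f(\zeta)}^2,\qquad g_{\Omega,\zeta}(X,X)=\frac{\sup\{\abs{df_\zeta(X)}^2:f(\zeta)=0\}}{\Bf_\Omega(\zeta,\zeta)},
\end{align*}
where $f$ ranges over the holomorphic functions with $\norm f_\Omega\leq1$. Over the same functions, and for $Y\in\Cb^d$,
\begin{align*}
\sup\abs{T_\zeta f(0)}^2\asymp1,\qquad\sup\left\{\abs{d(T_\zeta f)_0(Y)}^2:T_\zeta f(0)=0\right\}\asymp\abs Y^2.
\end{align*}
Here the upper bounds are Cauchy's estimates, and the lower bounds come from Theorem~\ref{thm:jets} with $P=1$ and $P=\ip{\cdot,Y}$. The second supremum divided by the first equals $(\Phi_\zeta^*g_\Omega)_0(Y,Y)$. So $g_\Omega\asymp g$ by Theorem~\ref{thm:charts}.

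The first estimate and the sub-mean value inequality for $\abs{\det\Phi_\zeta'}^2$ give
\begin{align*}
\Bf_\Omega(\zeta,\zeta)\asymp\abs{\det\Phi_\zeta'(0)}^{-2}\geq\vol(\Bb)/\vol(U_\zeta).
\end{align*}
Since $\Omega$ has finite Euclidean volume, the right side tends to infinity as $\zeta\to\partial\Omega$, by~\eqref{eq:escape}. So $\log\Bf_\Omega(\zeta,\zeta)$ is a plurisubharmonic exhaustion.
\end{proof}

\section{The proof of Theorem~\ref{thm:intro}}

Pseudoconvexity has been established. For the rest, we prove the longer form of the theorem given in~\cite[Theorem 11.1]{Zim21}.

\begin{theorem}\label{thm:main}
For a bounded domain $\Omega\subset\Cb^d$ with bounded intrinsic geometry and $1\leq q\leq d$, consider the statements:
\begin{enumerate}
\item Condition $(\wt P_q)$ holds.
\item $N_q$ is compact.
\item Some compact operator $S:L^2_{(0,q)}(\Omega)\cap\ker\dbar\to L^2_{(0,q-1)}(\Omega)$ satisfies $\dbar S\alpha=\alpha$ for all $\alpha$.
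\item $\sigma_{d-q+1}(g_{\Omega,z})\to\infty$ as $z\to\partial\Omega$.
\item There is no $q$-dimensional analytic variety in $\partial\Omega$.
\end{enumerate}
The first four are equivalent and follow from the fifth. If $\partial\Omega$ is $\Cc^0$, all five are equivalent.
\end{theorem}

By Corollary~\ref{cor:bergman} and~\eqref{eq:minmax}, we may replace $g_\Omega$ in (4) by $g$ or by $\Lc(\lambda)$. So $(4)\Rightarrow(1)$, with $\lambda_M=\lambda$ for every $M$. Also $(2)\Rightarrow(3)$, since~\eqref{eq:range} gives $\norm{S_q\alpha}_\Omega^2\leq\norm{N_q\alpha}_\Omega\norm\alpha_\Omega$. The three propositions below supply the remaining implications.

\begin{proposition}[$(5)\Rightarrow(4)$ and $(3)\Rightarrow(4)$]
If (4) fails, then so do (5) and (3).
\end{proposition}

\begin{proof}
There are points $\zeta_m\to\partial\Omega$ and $q$-dimensional subspaces $V_m$ such that $g_{\zeta_m}(X,X)\lesssim\abs X^2$ on $V_m$. Write $\Phi_m$, $U_m$, $T_m$ for the objects attached to $\zeta_m$. For $Y\in\Phi_m'(0)^{-1}V_m$,
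\begin{align*}
\abs{\Phi_m'(0)Y}^2\gtrsim(\Phi_m^*g)_0(Y,Y)\gtrsim\abs Y^2.
\end{align*}
So the $q$-th largest singular value of $\Phi_m'(0)$ is bounded below. Since $\Omega$ is bounded, we may assume that $\Phi_m$ converges locally uniformly to a holomorphic map $\Phi$. Then $\Phi'(0)$ has rank at least $q$, and $\Phi(\Bb)\subset\partial\Omega$ by~\eqref{eq:escape}. Restricting $\Phi$ to a suitable $q$-dimensional polydisc shows that (5) fails.

By the rank condition, there is a multi-index $I$ of length $q$ such that $\Phi^*d\bar z^I$ is non-zero at $0$. Theorem~\ref{thm:jets} gives holomorphic functions $f_m$ with $\norm{f_m}_\Omega\lesssim1$ and $T_mf_m(0)=1$. Since $\norm{T_mf_m}_\Bb\lesssim1$, we may assume that $T_mf_m$ converges locally uniformly to a holomorphic function $F$ with $F(0)=1$.

Suppose $S$ is as in (3) and put $h_m=S(f_m\,d\bar z^I)$. Since $\det\Phi_m'$ is holomorphic, as distributions on $\Bb$ we have
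\begin{align}\label{eq:limit}
\dbar\big(\det\Phi_m'\cdot\Phi_m^*h_m\big)=T_mf_m\cdot\Phi_m^*d\bar z^I.
\end{align}
The $h_m$ form a relatively compact set in $L^2$, so $\norm{h_m}_{U_m}\to0$ by~\eqref{eq:escape}. The derivatives $\Phi_m'$ are uniformly bounded on $\frac12\Bb$, so a change of variables gives
\begin{align*}
\norm{\det\Phi_m'\cdot\Phi_m^*h_m}_{\frac12\Bb}\lesssim\norm{h_m}_{U_m}\to0.
\end{align*}
Thus the left side of~\eqref{eq:limit} tends to $0$ as a distribution on $\frac12\Bb$. The right side tends uniformly there to $F\,\Phi^*d\bar z^I$, which is non-zero at $0$. This contradiction shows that (3) fails.
\end{proof}

\begin{proposition}[$(4)\Rightarrow(5)$]\label{prop:45}
If $\partial\Omega$ is $\Cc^0$ and (4) holds, then so does (5).
\end{proposition}

\begin{proof}
Suppose $\varphi:\Db^q\to\partial\Omega$ is holomorphic and $\varphi'(0)$ has rank $q$. Near $\varphi(0)$ the boundary is a continuous graph, and at least one of its two sides lies in $\Omega$. So, after shrinking and rescaling $\Db^q$, there are $\nu\in\Cb^d$ and $c>0$ such that $\varphi+t\nu$ maps $\Db^q$ into $\Omega$ for all small $t>0$, and $\abs{\varphi'Y}\geq c\abs Y$ on $\Db^q$.

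Let $v_t=\lambda\circ(\varphi+t\nu)$ and let $\tau_t$ be the trace of $\Lc(v_t)$. By~\eqref{eq:minmax},
\begin{align*}
\tau_t\geq c^2\mu_q\big(\Lc(\lambda)_{\varphi+t\nu}\big),
\end{align*}
so (4) implies that $\tau_t\to\infty$ uniformly as $t\to0$. On the other hand, $\abs{\partial v_t}^2\leq\tau_t/2$ by~\eqref{eq:normalized}. Fix a non-zero real $\chi\in\Cc_c^\infty(\Db^q)$. Integrating by parts,
\begin{align*}
\int\chi^2\tau_t\leq2\int\abs\chi\abs{\partial\chi}\abs{\partial v_t}\leq\int\abs{\partial\chi}^2+\frac12\int\chi^2\tau_t.
\end{align*}
So $\int\chi^2\tau_t$ is bounded independently of $t$, a contradiction.
\end{proof}

It remains to prove $(1)\Rightarrow(2)$, which is McNeal's criterion~\cite{McN02}. Here we use only that $\Omega$ is bounded and pseudoconvex.

\begin{lemma}\label{lem:DF}
If $\psi$ is normalized, $q\leq p\leq d$, and $\alpha\in L^2_{(0,p)}(\Omega)$ is $\dbar$-closed, then
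\begin{align*}
\norm{S_p\alpha}_\Omega^2\leq2\int_\Omega\abs\alpha_\psi^2\,dz\leq2\int_\Omega\frac{\abs\alpha^2}{\mu_q(\Lc(\psi))}\,dz.
\end{align*}
\end{lemma}

\begin{proof}
Diagonalize $\Lc(\psi)$ at a point, with entries $a_j$. The second inequality holds because $a_I\geq\mu_q(\Lc(\psi))$ when $I$ has length at least $q$. Also, for any $(0,p-1)$-form $h$, the Cauchy--Schwarz inequality and~\eqref{eq:normalized} give
\begin{align*}
\abs{\dbar\psi\wedge h}_\psi^2\leq\sum_I\sum_{j\in I}\frac{\abs{\psi_{\bar z_j}}^2}{a_j}\abs{h_{I\setminus j}}^2\leq\frac12\abs h^2.
\end{align*}

Let $D\Subset\Omega$ be a pseudoconvex domain, and let $h$ be the solution of $\dbar h=\alpha$ of least norm in $L^2(D,e^{-\psi})$. Then $e^\psi h$ is orthogonal to $\ker\dbar$ in $L^2(D,e^{-2\psi})$. So in that space it is the least solution of $\dbar u=e^\psi(\alpha+\dbar\psi\wedge h)$. Theorem~\ref{thm:L2} with weight $2\psi$ yields
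\begin{align*}
\norm h_D^2\leq\frac12\int_D\abs{\alpha+\dbar\psi\wedge h}_\psi^2dz\leq\int_\Omega\abs\alpha_\psi^2\,dz+\frac12\norm h_D^2.
\end{align*}
Thus $\norm h_D^2\leq2\int_\Omega\abs\alpha_\psi^2\,dz$, and we may assume this integral is finite. Exhausting $\Omega$ by such domains and taking a weak limit gives a solution on $\Omega$ with the same bound. The least solution $S_p\alpha$ then obeys it too.
\end{proof}

\begin{proposition}[$(1)\Rightarrow(2)$]
If condition $(\wt P_q)$ holds, then $N_q$ is compact.
\end{proposition}

\begin{proof}
By~\eqref{eq:range} it is enough to show that $S_p^*$ is compact for $q\leq p\leq d$. Let $v_m\to0$ weakly with $\norm{v_m}_\Omega\leq1$, and put $\alpha_m=S_p^*v_m$. Then $\alpha_m\to0$ weakly, and $\dbar\alpha_m=0$ because $S_p$ vanishes on $(\ker\dbar)^\perp$. For every test form $\beta$, the $L^2$ inner products satisfy
\begin{align*}
\abs{(\alpha_m,\dbar\beta)}=\abs{(v_m,S_p\dbar\beta)}\leq\norm\beta_\Omega.
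\end{align*}
So $\norm{\vartheta\alpha_m}_\Omega\leq1$, where $\vartheta$ is the formal adjoint of $\dbar$. For a compactly supported form $\gamma$, Plancherel's theorem gives $\norm{\nabla\gamma}_\Omega^2=4\norm{\dbar\gamma}_\Omega^2+4\norm{\vartheta\gamma}_\Omega^2$, with $\nabla$ the Euclidean gradient. Applying this to cutoffs of $\alpha_m$ and using Rellich's lemma, we find that $\alpha_m\to0$ in $L^2_{\mathrm{loc}}$.

Choose $R$ with $\Omega\subset R\Bb$, and let $M>0$. Observation~\ref{obs:normalize} applies to $\lambda_{64M}+\abs z^2/R^2$ with $C=2$. It gives a normalized $\psi$ with $\mu_q(\Lc(\psi))\geq M$ off a compact set. By Lemma~\ref{lem:DF}, as $m\to\infty$,
\begin{align*}
\norm{\alpha_m}_\Omega^4=\abs{(v_m,S_p\alpha_m)}^2\leq\norm{S_p\alpha_m}_\Omega^2\leq\frac2M\norm{\alpha_m}_\Omega^2+o(1).
\end{align*}
Hence $\limsup\norm{\alpha_m}_\Omega^2\leq2/M$ for every $M$, and so $\alpha_m\to0$ in norm.
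\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:intro}.

\end{document}
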